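\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Wr}{\mathrm{Wr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\medskip}

\begin{document}

\title{Lagrangian versus Noncommutativity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all static potentials for which the motion on a noncommutative plane
follows from a regular Lagrangian $L(t,q,\dot q)$ of arbitrary form.
Besides quadratic potentials there are exactly two families: an exponential,
and a power whose exponent is fixed by the noncommutativity parameters.
\end{abstract}

The question whether equations of motion come from a Lagrangian has two versions.
The restricted one, due to Helmholtz \cite{H}, asks whether they are Euler-Lagrange
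equations as written. The unrestricted one allows them first to be multiplied by an
invertible matrix depending on time, position and velocity. Only the second version
is a property of the motion, and it is the one that governs quantization with
commuting coordinates \cite{HS}. Douglas \cite{D} showed how to decide it for a
given pair of equations.

For a particle with noncommuting coordinates, Acatrinei \cite{A} solved the restricted
problem: the potential must be an isotropic oscillator plus a linear term. Cortese and
Garc\'{\i}a noted that a multiplier might still exist, and left that problem aside
\cite{CG1}. It was later stated that, linear and quadratic potentials apart, there is
in general no Lagrangian \cite{CG2}. An oscillator along one axis is known to have no
multiplier \cite{CG2,GK2}. The variational principles found for wider classes are
nonlocal \cite{CG1}, contain accelerations \cite{CG3,A2}, or use other coordinates
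\cite{DR,GK2}.

In this note we solve the unrestricted problem for all smooth static potentials.
This extends the no-go result of \cite{A} to every regular Lagrangian, even a local
or time-dependent one. It also uncovers two nonlinear exceptions, which to our
knowledge are new.

The setting is that of \cite{A}. The fundamental brackets and the Hamiltonian are
\be
\{q_1,q_2\}=\theta,\quad \{p_1,p_2\}=\sigma,\quad \{q_i,p_j\}=\delta_{ij},
\qquad H=\tfrac12p^2+V(q). \label{pb}
\ee
We assume $\theta\ne0$, and also $\kappa\equiv1-\theta\sigma\neq0$, so that the
bracket is nondegenerate. A mass is restored by $V\to mV$, $t\to t/m$.
We write $q=(x,y)$ and $\dot q=v=(v_1,v_2)$. Subscripts $x,y$ denote derivatives,
and a subscript $v$ denotes $v\cdot\partial_q$.

\head{Classical dynamics: general}

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and
$U=\theta V+\frac12\sigma q^2$. Elimination of the momenta gives
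\be
\ddot q=A\dot q+F,\qquad A=JU'',\qquad F=-\kappa\,\partial_qV, \label{em}
\ee
where $U''$ is the Hessian. We call (\ref{em}) {\it Lagrangian} on an open set $O$ of
$(t,q,v)$-space if it is equivalent there to the Euler-Lagrange equations of a smooth
$L$ with invertible $g_{ij}=\partial^2L/\partial v_i\partial v_j$.

\medskip\noindent{\bf Theorem.} {\it Suppose (\ref{em}) is Lagrangian on $O$. On a dense
open subset of the projection of $O$ to the plane, $V$ then has locally one of the
following forms, up to a rotation, a translation and an additive constant:
\begin{itemize}
\item[(a)] $V=\frac12(a_1x^2+a_2y^2)+c_1x+c_2y$, where the numbers
$s_i=\sigma+\theta a_i$ are both nonzero or both zero;
\item[(b)] $\sigma=0$ and $V=Ce^{kx}+cy$, with $Ck\ne0$;
\item[(c)] $\sigma\neq0$ and $V=V(x)$, with $V_{xx}=Cx^{2/(\theta\sigma)-2}$,
$C\neq0$, $x>0$.
\end{itemize}
Conversely, all these systems are Lagrangian. In cases (a) and (b) this holds for all
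velocities. In case (c) it holds off the hypersurface $\Delta=0$ of Eq. (\ref{Lc}),
and on no open set meeting it.}
\medskip

For an analytic potential on a connected domain, the local form determines $V$
everywhere. We prove necessity first; the Lagrangians are given with the examples.
It suffices to obtain (a), (b) or (c) on some open subset, since the argument applies
to any open part of $O$. We therefore shrink domains freely, so that each function
encountered vanishes either identically or nowhere.

Put $\alpha=\kappa/\theta\ne0$, $\beta=\alpha\sigma$ and $K=\alpha J$. Then
$\partial F/\partial q=KA+\beta$. This relation and $A=JU''$ survive affine changes
of $q$ with unit determinant, under which $K$ is conjugated. We write traceless
matrices as triples,
$Y=\left(\begin{smallmatrix}Y^0&Y^+\\Y^-&-Y^0\end{smallmatrix}\right)=(Y^0,Y^+,Y^-)$,
so that
$$A=(a,b,\phi)\equiv(U_{xy},U_{yy},-U_{xx}).$$
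In real coordinates $K^+\neq0$, because $K$ has no real eigenvector.
A dot, or $D$, is the derivative along (\ref{em}). Define
$\nabla Y=\dot Y-\frac12[A,Y]$, that is,
\be
\nabla(h,e,f)=\left(\dot h-\tfrac12bf+\tfrac12\phi e,\;\;\dot e-ae+bh,\;\;
\dot f-\phi h+af\right). \label{nabla}
\ee

The Helmholtz conditions \cite{D,S1} for a system $\ddot q=f$ with
$A=\partial f/\partial v$ require that $\dot g+\frac12(A^Tg+gA)=0$, that
$g(\frac12A^2-\dot A+2\,\partial f/\partial q)$ be symmetric, and that
$\partial g_{ij}/\partial v_k$ be totally symmetric. Here
$\partial f/\partial q=\dot A+KA+\beta$, while $A^2$ and $KA+AK$ are scalar.
With $G=Jg$, the first two conditions become
\be
\nabla G=0,\qquad \tr(G\Psi)=0,\qquad \Psi\equiv\dot A+[K,A]. \label{helm}
\ee
Differentiating the equation for $\dot g$ with respect to $v_k$ gives a known
consequence (cf. \cite{GK1}): $H_kg_{ij}$ is totally symmetric, where
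$H_k=\partial_{q_k}+\frac12A_{lk}\partial_{v_l}$.
By (\ref{helm}), $G$ is also orthogonal to $\nabla\Psi$ and $\nabla^2\Psi$.
This gives Douglas's condition
\be
\cD\equiv\det(\Psi,\nabla\Psi,\nabla^2\Psi)=0. \label{det}
\ee
Since $\cD$ is a polynomial in $v$, it vanishes for all $v$.

\head{Classical dynamics: large velocities}

We first show that, in suitable unimodular affine coordinates, $U$ belongs to one of
five families:
\begin{itemize}
\item[I.] $U_{yy}$ is constant;
\item[II.] $U_{xy}$ is constant, with real or complex conjugate axes;
\item[III.] $U_y$ is a polynomial of degree at most two;
\item[IV.] $U$ is a quartic polynomial whose quartic part has no triple root;
\item[V.] $U=C\sqrt{2y+x^2}$ plus a quadratic polynomial, with $C\neq0$ real or imaginary.
\end{itemize}
Families I and II together consist of the solutions of $Q(\partial_q)U=$ const, for
$Q$ a nonzero real quadratic form. Complex axes occur when $Q$ is definite, and $U$
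is then analytic.

If $[A_v,A_{vv}]\equiv0$, all second derivatives of $A$ lie in the span of $A_x,A_y$.
That span is then constant, which gives I or II.

Otherwise $g=\rho P$ on an open set, where $JP=[\Psi,\nabla\Psi]$ is cubic in $v$,
with leading part $JP_3=[A_v,A_{vv}]$. The closed form $\zeta=d\ln|\rho|$ satisfies
\be
P_{i2}\,\zeta(X_1)-P_{i1}\,\zeta(X_2)=X_2P_{i1}-X_1P_{i2},\qquad
\zeta(D)\,JP=-\nabla(JP), \label{zeta}
\ee
both for $X_k=\partial_{v_k}$ and for $X_k=H_k$. As $\det P\neq0$, these equations
determine $\zeta$. Its coefficients are independent of $t$ and rational in $v$.
Hence (\ref{zeta}) and $d\zeta=0$ persist at large $v$, whether or not $L$ is defined
there. In an open cone of velocities we can expand
$$\zeta=\mathrm{const}\cdot dt+\sum_{r\le j}\zeta_r,$$
where $\zeta_r$ is closed and has degree $r$ under scaling of $v$.

Suppose $\zeta_j\neq0$ with $j\ge1$. Then $\zeta_j=d\ell$ with $\ell\neq0$ homogeneous
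of degree $j$. The leading terms of (\ref{zeta}) say that
$P_3\propto\partial_v\ell\otimes\partial_v\ell$, that $\partial_q\ell$ is parallel to
$\partial_v\ell$, and that $v\cdot\partial_q\ell=0$. Since
$v\cdot\partial_v\ell=j\ell\neq0$, we get $\partial_q\ell=0$. In this case set
$\gamma=\partial_v\ell\otimes\partial_v\ell$.

Suppose instead $j\le0$. Then $\zeta_0(v\cdot\partial_v)$ is constant, so
$\zeta_0=d\ln\rho_0$ with $\rho_0$ homogeneous. Set $\gamma=\rho_0P_3$, and call its
degree $\nu$. By (\ref{zeta}), $\partial_v\gamma$ and $\partial_q\gamma$ are totally
symmetric, and $v\cdot\partial_q\gamma=0$. Contracting the totally symmetric tensor
$\partial_{v_l}\partial_{q_k}\gamma_{ij}$ once with $v_l$ and once with $v_k$, and
comparing, gives $(\nu+1)\partial_q\gamma=0$. If $\nu=-1$, the same symmetries show
that all $q$- and $v$-derivatives of $\gamma_{ij}v_j$ vanish.

Thus either $\gamma$ is independent of $q$, or $\gamma_{ij}v_j$ is constant.
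In both cases $\tr(J\gamma A_v)=0$, or
\be
(\gamma_{22}\partial_x^2-2\gamma_{12}\partial_x\partial_y+\gamma_{11}\partial_y^2)
\,(v\cdot\partial_q)\,U=0. \label{lead}
\ee

{\it First case: $\gamma$ is independent of $q$.} A cubic has at most three linear
factors, so as $v$ varies (\ref{lead}) supplies two independent constant-coefficient
cubic operators annihilating $U$. Recall that two coprime binary forms of degree $n$
generate all forms of degree $2n-1$. If the greatest common factor of our operators
is quadratic, we get I or II. If it is linear, say $\partial_y$, we get III.
If they are coprime, $U$ is a polynomial of degree at most four. A triple root of its
quartic part would put a perfect cube among the derivatives of that part, and force a
common factor. So we get III or IV.

{\it Second case: $\gamma_{ij}v_j$ is constant.} If it is zero, (\ref{lead}) gives
$U_{vvv}=0$, which is family I. Otherwise we may take this covector to be $dx$. Then
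$\gamma=dx^2/v_1+\varphi\,(v_2dx-v_1dy)^2$ with $v\cdot\partial_q\varphi=0$, and
(\ref{lead}) reads $U_{yyv}=-v_1\varphi\,U_{vvv}$. Outside family I it follows that,
for $v=(1,s)$,
\be
(\partial_x+s\partial_y)R=0,\qquad R=U_{vvv}/U_{yyv}. \label{R}
\ee
Let $T=U_{yyy}$. If $T=0$, the coefficients of $s^2$ and $s$ in (\ref{R}) give
$U_{xxyy}=U_{xxxy}=0$, which is III. If $T\neq0$, write
$$R=s^2+2rs+r_0+\frac{r_1}{s+r},$$
$$U_{xyy}=rT,\qquad 3U_{xxy}=(r_0+2r^2)T,\qquad U_{xxx}=(rr_0+r_1)T.$$
The terms in $s^2$ and $s$, and the double pole, of (\ref{R}) give
$r_y=0$, $2r_x+\partial_yr_0=0$ and $r_1r_x=0$.

If $r$ is constant, a shear makes it zero. Then $\partial_yr_0=0$ says that either
$U_{xxy}=0$, which is II, or $T$ is constant. In the latter case the $s^0$ term gives
$U_{xxxy}=0$, which is III.

If $r_x\neq0$, then $r_1=0$ and $\partial_xr_0=0$. After a translation, $r=kx$ and
$r_0=-2ky$. Equality of mixed derivatives gives $T_x=kxT_y$ and
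$(2y+kx^2)T_y=-5T$, so $T\propto(2y+kx^2)^{-5/2}$. All third derivatives of $U$ are
now those of $C\sqrt{2y+kx^2}$. Rescaling to $k=1$ gives V.

\head{Classical dynamics: reduction to one family}

We next show that (\ref{det}) leaves only family I. Two consequences of it will be used.

{\it The line test.} Take a line $y=y_0+sx$, and let primes denote $d/dx$ along it.
Suppose a constant linear form $n\neq0$ satisfies $n(A')=0$ on the line. Then the
Wronskian of the other two components of $A'$ and of
\be
\Xi=n([K,A])-\tfrac12\,n\big([\textstyle\int\! A\,dx,\,A']\big)
-\big(\tilde U\,n(A_y)\big)' \label{Xi}
\ee
vanishes. Here $\tilde U$ is $U$ minus an affine function of $x$, and the integration
constant is immaterial.

To see this, launch a trajectory along the line with velocity $(1,s)/\varepsilon$, and
use $t/\varepsilon$ as time. To first order the trajectory is displaced by
$\varepsilon\xi$, with $\xi''=A(1,s)^T$. Hence $\xi_2-s\xi_1=-\tilde U$. In a
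$\nabla$-parallel frame, $\varepsilon\Psi$ equals
$$A'+\varepsilon\Big((\xi\cdot\partial_qA)'+[K,A]
-\tfrac12[\textstyle\int\! A\,dx,A']\Big)+O(\varepsilon^2).$$
Its $n$-component is $\varepsilon\Xi+O(\varepsilon^2)$. In this frame $\cD$ is
proportional to the Wronskian of the three components, which proves the claim.

{\it The scaling test.} Let $U$ be a polynomial. Suppose its leading part $U_*$ has
weight 4 when $x,y$ have weights $1,1$, or weight 8 when they have weights $2,3$.
Scale $(x,y,t)$ by $(\Lambda,\Lambda,\Lambda^{-2})$ or by
$(\Lambda^2,\Lambda^3,\Lambda^{-3})$, respectively. As $\Lambda\to\infty$ we obtain
(\ref{det}) for the system with $U=U_*$ and $K=F=0$.

For that system, at a point where $\det U''\neq0$, choose (possibly complex) axes with
$A=(\lambda,0,0)$. The part of $\cD$ of lowest order in $v$ is obtained by freezing
$q$. It is, up to sign, the Wronskian in $t$ of
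$$U_{xxy}v_1e^{\lambda t}+U_{xyy}v_2e^{-\lambda t},\qquad
U_{xyy}v_1+U_{yyy}v_2e^{-2\lambda t},\qquad
U_{xxx}v_1e^{2\lambda t}+U_{xxy}v_2.$$
These are dependent only if the first vanishes or the last two are dependent.
So one of the following holds for $U_*$ at that point:
\begin{itemize}
\item[(i)] $U_{xxy}=U_{xyy}=0$, and $\det U''$ is stationary;
\item[(ii)] $U_{xxx}=U_{yyy}=0$, and the quadratic form $U''$ divides the cubic form $U'''$;
\item[(iii)] the cubic form $U'''$ has a multiple root.
\end{itemize}

{\it Family II.} Here $b=b(y)$ and $\phi=\phi(x)$. If either is constant we are in
family I (for complex axes both then are). So let $b_y\phi_x\neq0$. For $n(Y)=Y^0$,
with the integrals taken from the point considered, the line test is
$$\begin{vmatrix}
\phi_x&b_y&K^+\phi-K^-b\\
\phi_{xx}&sb_{yy}&(K^+-\frac12b)\phi_x-s(K^--\frac12\phi)b_y\\
\phi_{xxx}&s^2b_{yyy}&(K^+-b)\phi_{xx}-s^2(K^--\phi)b_{yy}
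\end{vmatrix}=0.$$
At $s=0$, since $b$ is not constant, it gives $\phi_x\phi_{xxx}=2\phi_{xx}^2$ and
$K^+\phi_{xx}=0$.

Suppose $\phi_{xx}\neq0$. Then $K^+=0$, so the axes are complex conjugate and $K^-=0$
too. The term linear in $s$ gives $bb_{yy}/b_y^2=\phi\,\phi_{xx}/\phi_x^2$. But
$\phi_{xx}/\phi_x^2$ is a nonzero constant, so $\phi$ would be constant. Hence
$\phi_{xx}=0$, and likewise $b_{yy}=0$.

Now (\ref{nabla}) shows that the only terms of degree two in $v$ in the rows of $\cD$
are $b_y\phi_x(0,v_1^2,v_2^2)$, in $\nabla^2\Psi$. The quartic part of $\cD$ is therefore
$$b_y\phi_x\,(\phi_xv_1^3-b_yv_2^3)
\left[(K^+-\tfrac12b)\phi_xv_1-(K^--\tfrac12\phi)b_yv_2\right].$$
It does not vanish identically, a contradiction.

{\it Family III.} Here $a,b$ are affine functions, $\phi_y$ is constant, and $\phi_x$
depends only on $x$. Let $\mu=b_xa_y-a_xb_y$. If $\mu=0$, or if $\phi_x$ is constant,
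we are in I or II. Otherwise take $n(Y)=b'Y^0-a'Y^+$, for which $n(A_y)=\mu$.
The line test puts $\Xi$ in the span of $1$ and $\phi_x$. The same then holds for
$$\frac{\partial\Xi}{\partial y_0}
=-x\,b'\left[\mu s+\tfrac12(b_y\phi_x-b_x\phi_y)\right]+\mathrm{const}.$$
Varying $s$, we find $x$ and $b_yx\phi_x$ in that span. So $\phi_x$ is affine and
$b_y=0$. Thus $U$ is a polynomial whose leading part, for weights $2,3$, is
$U_*=C_1x^4+C_2xy^2$ with $C_1C_2\neq0$. On $y=0$,
$$U_*''=2x(6C_1x\,dx^2+C_2dy^2),\qquad U_*'''=6\,dx\,(4C_1x\,dx^2+C_2dy^2).$$
None of (i)--(iii) holds for $x\neq0$.

{\it Family IV.} Apply the scaling test to the quartic part, at a generic point.
In the axes of that test, Euler's identities for $U=U_*$ are $\lambda xy=6U\neq0$ and
$$xU_{xxx}+yU_{xxy}=0,\qquad xU_{xyy}+yU_{yyy}=0,\qquad xU_{xxy}+yU_{xyy}=2\lambda.$$
They exclude (i) and (ii). By (iii), the generic cubic in the pencil spanned by
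$\partial_xU_*$ and $\partial_yU_*$ has a multiple root. The generic fibre of a
nonconstant rational function has only simple points, so this is a fixed multiple root
of the pencil. It is then a triple root of $U_*$, a contradiction.

{\it Family V.} Put $\varrho^2=2y+x^2$. The unimodular maps
$(x,y)\to(x+s,\,y-sx-s^2/2)$ preserve $\varrho$ and make lines of slope $s$ horizontal.
On a horizontal line with $y\neq0$ we have
$$A=A_0-C\varrho^{-3}(x,1,2y),\qquad n(Y)=Y^--2yY^+,\qquad n(A_y)=-2C\varrho^{-3},$$
with $A_0$ constant. Also $n([Z,(x,1,2y)])=2x(Z^-+2yZ^+)-8yZ^0$ for any $Z$.

The terms of $\Xi$ even in $C$ are rational in $x$, while $\varrho$ is not. So the term
linear in $C$ must by itself lie in the span of $(\varrho^{-3})'$ and
$(x\varrho^{-3})'$. Modulo this span, $(x^2\varrho^{-3})'\equiv-x\varrho^{-3}$, and the
linear term equals
$$2C\varrho^{-3}\left\{4yZ^0-x\left[Z^-+y\,(2Z^++A_0^+)\right]\right\},
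\qquad Z=K+\tfrac12A_0.$$
The functions $\varrho^{-3}$, $x\varrho^{-3}$ and their first derivatives are
independent. Varying $y$ gives $Z^-=0$ and $2Z^++A_0^+=0$. The first condition says
that the direction of the line is an eigenvector of $Z$. It holds for an open set of
directions, so $Z=0$. The second then gives $K^+=0$, which is impossible.

\head{Classical dynamics: the remaining family}

We return to Euclidean axes, rotated so that $b=U_{yy}$ is constant. Then $a=a(x)$.
Up to added functions of $x$ alone, $\phi=-a_xy$, $F_1=-\alpha ay$ and
$F_2=(\beta-\alpha b)y$. From (\ref{nabla}),
\begin{align*}
\Psi&=\big(\dot a+\alpha(\phi+b),\;-2\alpha a,\;\dot\phi-2\alpha a\big),\\
(\nabla\Psi)^0&=\ddot a+(\alpha-\tfrac12b)\dot\phi+\alpha a(b-\phi),\\
(\nabla\Psi)^+&=(b-2\alpha)\dot a+2\alpha a^2+\alpha b(\phi+b),\\
(\nabla\Psi)^-&=\ddot\phi+a\dot\phi-(\phi+2\alpha)\dot a-\alpha\phi(\phi+b)-2\alpha a^2.
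\end{align*}
The line test with $n(Y)=Y^+$ has $\Xi=bxa_x-2\alpha a$. Its coefficients of $y_0$ and
$s$ are the Wronskian conditions
\be
\Wr(a_x,a_{xx},\Xi)=\Wr(a_x,xa_{xx},\Xi)=0. \label{wr}
\ee
We also need an identity, valid when $a=0$ and $b\neq0$ in (\ref{nabla}). For
$Y=(z,0,2\dot z/b)$,
\be
\nabla Y=(0,\,bz,\,2\ddot z/b-\phi z),\qquad
\det(Y,\nabla Y,\nabla^2Y)=z^2(2\dddot z-bz\dot\phi-2b\phi\dot z). \label{zid}
\ee
Below, ``weight'' refers to the weights $1,2,2$ for $v_1,v_2,y$. There are six cases,
and the first four are impossible.

{\it 1. $a_x$ is a nonzero constant.} At $v_1=0$, use $\phi$ and $\chi=\dot\phi$ as
variables in place of $y$ and $v_2$. To leading degree,
$\ddot a=\alpha a\phi-b\chi$ and $\dddot\phi=-\phi\,\ddot a$, while $\ddot\phi$ and
$\dddot a$ have degree at most one. The leading entries of $\cD$ are
$$\begin{pmatrix}
\alpha\phi&-2\alpha a&\chi\\
(\alpha-\frac32b)\chi&\alpha b\phi&-\alpha\phi^2\\
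\alpha b\phi^2&\;b(4\alpha-\frac52b)\chi-2\alpha^2a\phi\;&(\frac72b-3\alpha)\phi\chi-3\alpha a\phi^2
\end{pmatrix}.$$
The quartic part of the determinant is $\alpha^3\phi^3[b\chi-(b+2\alpha)a\phi]$, which
is nonzero for every $b$.

{\it 2. $a_{xx}\neq0$ and $b\neq0$.} At highest weight, $\phi$ is replaced by
$\phi_*=-a_xy$, and $D$ by
$$v_1\partial_x+(bv_2-\alpha ay)\partial_{v_1}+\phi_*v_1\partial_{v_2}.$$
The terms with $a$ in (\ref{nabla}) drop out, and $\Psi$ becomes
$(\alpha\phi_*,0,\dot\phi_*)$, with weights $(2,1,3)$. This is proportional to $Y$ with
$z=|a_x|^{b/2\alpha}$. The $v_1v_2$ term of (\ref{zid}) gives $z_{xx}=0$, so after a
translation $a_x=C|x|^{2\alpha/b}$. Then $\Xi_x=ba_x$. By (\ref{wr}), $\Xi$ is a
combination of $a_x$ and $a_{xx}$. Hence $a_x$ is a combination of $a_{xx}$ and
$a_{xxx}$, which is false for a power.

{\it 3. $a_{xx}\neq0$ and $b=0$.} Suppose $\Wr(a,a_x)\neq0$. By (\ref{wr}), the span of
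$a,a_x$ equals that of $a_{xx},xa_{xx}$, and is closed under differentiation. This forces
$a_{xx}\propto e^{kx}$ and $a=(C_1x+C_2)e^{kx}$, hence $kC_1=0$, contrary to our
assumptions. Therefore $a=Ce^{kx}$ with $Ck\neq0$.

Let $\eta=\phi/a$, and use $(x,v_1,\eta,\dot\eta)$ as variables. For
$Y=\Psi/a=(kv_1+\alpha\eta,\,-2\alpha,\,\dot\eta+kv_1\eta-2\alpha)$ one finds
$\nabla Y+aY=(h,0,f)$, with
$$h=\alpha(\dot\eta+a\eta)+\dots,\qquad
f=(kv_1+a)\dot\eta+\big(kav_1+\psi_1(x)\big)\eta+\dots$$
The omitted terms depend only on $x$ and $v_1$, and the form of $\psi_1$ does not matter.
Eq. (\ref{det}) says that $z=f/h$ obeys $\dot z+az=\phi$. Write
$$z=z_0+\frac{\psi_2(x)\eta+\dots}{h},\qquad z_0=\frac{kv_1+a}{\alpha}.$$
The limit $\dot\eta\to\infty$ gives $\alpha(\dot z_0+az_0-\phi)+\psi_2=0$. The
coefficient of $v_1$ on the left is $3ka\neq0$.

From now on $a$ is constant and $\phi=\phi(x)$.

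{\it 4. $a\neq0$ and $\phi_x\neq0$.} Put $w=bv_2-\alpha ay$. The part of $\cD$ of
highest weight is
$$2\alpha a\left[(\alpha-\tfrac12b)\phi_xv_1^2(\phi_{xxx}v_1^2+3\phi_{xx}w)
-(\alpha-b)(\phi_{xx}v_1^2+\phi_xw)^2\right].$$
It vanishes only if $b=\alpha$ and $\phi_{xx}=0$. All entries of $\cD$ are then affine in
$v_1$. The only $v_1^3$ term comes from $\Psi^-(\nabla\Psi)^0(\nabla^2\Psi)^+$, and its
coefficient is $\frac34\alpha^3\phi_x^3\neq0$.

{\it 5. $a=0$, $b\neq0$ and $\phi_x\neq0$.} Now $\Psi$ is proportional to
$(z,0,2\dot z/b)$ with $z=|\phi+b|^{b/2\alpha}$. The $v_1v_2$ term of (\ref{zid}) makes
$z$ affine, so we may take $z\propto x$ with $x>0$. At $v_1=0$, (\ref{zid}) gives
$\dddot x=bF_2=0$. Hence $V_y=0$, $b=\sigma$ and $\phi+b=-\theta V_{xx}$. Since
$2\alpha/\sigma=2/(\theta\sigma)-2$, this is (c).

{\it 6. $a=b=0$ and $\phi\neq0$.} Here $\Psi=(\alpha\phi,0,\dot\phi)$ and
$\nabla\Psi=(\alpha\dot\phi,0,\ddot\phi-\alpha\phi^2)$. If they were independent, we
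would have $G^0=G^+=0$, and $g$ would be singular. So $D^2\ln|\phi|=\alpha\phi$. This
means $\phi\propto e^{kx}$ and $kF_1=\alpha\phi$, so that $k\neq0$. Comparison with
$\partial_xF_1=\alpha\phi+\beta$ gives $\sigma=0$. Then $V_x=-F_1\propto e^{kx}$ and
$V_y$ is constant, which is (b).

Only constant $A$, that is, quadratic $V$, is left. Rotate to its principal axes.
If exactly one $s_i$ vanishes, we may take it to be $s_2$. This is case 6 with constant
$\phi$, which contradicts $k\neq0$. All other quadratic potentials are of type (a).
Necessity is proved.

\head{Classical dynamics: examples}

We complete the proof by exhibiting the Lagrangians.

Case (a) is elementary; for linear systems in general see \cite{S2}. Write
$V=V_1(x)+V_2(y)$. If $s_1s_2\neq0$, take
\be
L=\tfrac12(s_1\dot x^2+s_2\dot y^2)+s_1s_2\,x\dot y-\kappa(s_1V_1+s_2V_2).
\ee
If $s_1=s_2=0$, take $L=\frac12\dot q^2-\kappa V$. Both formulas allow $c_1,c_2$ to depend
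on time, and so cover the whole family found in \cite{A}. The generic anisotropic
oscillator, which fails the restricted test, is thus Lagrangian.

In case (b), put $V_0=Ce^{kx}$. The equations of motion are
$$E_1\equiv\ddot x+kV_0=0,\qquad E_2\equiv\ddot y+c+\theta k^2V_0\,\dot x=0.$$
With $\lambda=\theta k/2$ and $L_0=\frac12\dot x^2-V_0$, take
\be
L=\frac{e^{-\lambda W}-1+\lambda(\dot y+ct)}{\lambda^2},\qquad
W=\dot y+ct-\lambda L_0. \label{Lb}
\ee
Variation of $y$ gives $\dot W=0$, and variation of $x$ then gives $E_1=0$. Since
$\dot W=E_2-\lambda\dot xE_1$ identically, these are equivalent to $E_1=E_2=0$.
The velocity Hessian, $e^{-\lambda W}[dv_1^2+(dv_2-\lambda v_1dv_1)^2]$, is positive
definite everywhere. As $\theta\to0$, (\ref{Lb}) tends to $\frac12\dot q^2-V$ up to a
total derivative.

In case (c), $V$ is a multiple of $x^{2/(\theta\sigma)}$ plus a term linear in $x$.
For $\theta\sigma=2$ the power is replaced by $x\ln x$. The equations of motion are
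$$E_1\equiv\ddot x-\sigma\dot y+\kappa V_x=0,\qquad
E_2\equiv\ddot y+(\sigma+\theta V_{xx})\dot x=0.$$
Take
\be
L=\frac{\sqrt{|\Delta|}}{x},\qquad
\Delta=2x(\sigma\dot y-\kappa V_x)-\dot x^2+\sigma(\sigma+\theta V_{xx})x^2. \label{Lc}
\ee
The relation $\theta\sigma xV_{xxx}=2\kappa V_{xx}$ yields the identities
$$\dot\Delta=2\sigma xE_2-2\dot xE_1,\qquad
\tfrac12x\Delta_x-\Delta=\dot x^2-x(\sigma\dot y-\kappa V_x).$$
Variation of $y$ gives $\dot\Delta=0$. By the second identity, variation of $x$ then gives
$E_1=0$. By the first, these are equivalent to $E_1=E_2=0$. Moreover
$|\det g|=\sigma^2/\Delta^2$, so $L$ is regular for $\Delta\neq0$.

For any Lagrangian of this system, $G$ is orthogonal to the vectors $Y$ and $\nabla Y$ of
(\ref{zid}) with $z=x$. This gives $\det g=g_{22}^2\,\Delta/(\sigma x)^2$, so none is
regular at a point with $\Delta=0$. The theorem is proved.

As an illustration, the quartic potential $V=Cx^4$ is Lagrangian precisely when
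$\theta\sigma=\frac12$. In that case
$$L=\frac1x\,\big|2\sigma x\dot y-\dot x^2+\sigma^2x^2+2Cx^4\big|^{1/2}.$$
Similarly, $C/x^2$ requires $\theta\sigma=-1$, and $C/x$ requires $\theta\sigma=-2$.
On the other hand, no regular Lagrangian exists, even locally, for the double well
discussed in \cite{A}, or for the oscillators solved there, which have exactly one
$s_i=0$. The same is true of every nonquadratic analytic central potential.

\head{Quantization}

The bracket (\ref{pb}) can be quantized for any potential, as explained in \cite{A}.
A compatible nondegenerate bracket with commuting $q_1,q_2$ requires a Lagrangian
\cite{HS}. The theorem therefore lists the systems (\ref{em}) for which a second,
commutative quantization is possible. For the isotropic oscillator the two options were
discussed in \cite{CG2,HGM}.

The exponential potential gives a nonlinear example. For $c=0$, let $\pi_1,\pi_2$ be the
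momenta derived from (\ref{Lb}), and put $M=1-\lambda\pi_2=e^{-\lambda W}>0$.
The Legendre transform is
\be
H_L=\frac{\pi_1^2}{2M}+MCe^{kx}+\frac{M\ln M-M+1}{\lambda^2}.
\ee
The momentum $\pi_2$ is conserved. In each sector with fixed $\pi_2<1/\lambda$ (for
$\lambda>0$), canonical quantization gives Liouville quantum mechanics with
$[x,\dot x]=i/M$ and $[x,y]=0$. Quantization of (\ref{pb}) gives instead $[x,\dot x]=i$
and $[x,y]=i\theta$. For the same classical trajectories, $\theta$ thus appears either as
a commutator of coordinates or as a momentum-dependent Planck constant for the motion
along $x$.

\vskip 0.3cm

In summary, noncommutativity of the coordinates rules out every regular Lagrangian except
for the potentials (a), (b) and (c). We have not classified general time-dependent
potentials, the degenerate case $\theta\sigma=1$, or higher dimensions.

\end{document}
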